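# Eulerian automata with reset threshold $5n^2/8-O(n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szykuła and Vorel constructed $n$-state Eulerian automata with reset threshold $(n^2-3)/2$ and conjectured that this is the maximum. We disprove the conjecture by a constant factor. For every $n\ge 3$ we construct an Eulerian automaton with reset threshold $\frac58n^2-O(n)$, and we determine the threshold exactly. We also prove that the value $(n^2-5)/2$, conjectured by Martyugin for a series of binary Eulerian automata, is attained by a binary Eulerian automaton for every odd $n\ge5$.

## 1. Introduction

All automata are complete, deterministic and finite, with state set $Q$ and alphabet $\Sigma$. A word $w$ is a *reset word* if $|Q\cdot w|=1$. An automaton $\mathcal A$ that has a reset word is *synchronizing*, and its *reset threshold* $\operatorname{rt}(\mathcal A)$ is the least length of such a word. An automaton is *Eulerian* if its digraph is strongly connected and every state has exactly $|\Sigma|$ incoming transitions.

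### Previous results

Kari [3] proved that $\operatorname{rt}(\mathcal A)\le n^2-3n+3$ for every synchronizing Eulerian automaton with $n$ states. A refinement of his argument is discussed in [5]. The following was known about lower bounds.

- Gusev [2] constructed binary Eulerian automata with reset threshold $(n^2-3n+4)/2$ for odd $n$.
- Szykuła and Vorel [6] constructed four-letter Eulerian automata with reset threshold $(n^2-3)/2$ for $n\equiv1\pmod 4$. They conjectured that $(n^2-3)/2$ is an upper bound for all synchronizing Eulerian automata with $n\ge3$ states, over any alphabet. They also conjectured the upper bound $(n^2-5)/2$ for binary ones.
- Martyugin, in unpublished work reported in [6, 7], proposed a binary series whose reset threshold appeared to be $(n^2-5)/2$.

The recent surveys [5, 7] list $\lfloor (n^2-3)/2\rfloor$ as the best known lower bound and record the conjecture that it is tight. For two letters, [7] lists Gusev's bound as the best proved one and Martyugin's value as unproved.

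### New results

**Theorem 1.** *For every $n\ge3$ there is a synchronizing Eulerian automaton $\mathcal E_n$ with $n$ states and $\lfloor n/2\rfloor+2$ letters such that*
$$
\operatorname{rt}(\mathcal E_n)=
\begin{cases}
(5n^2-8n+3)/8 & \text{if $n$ is odd},\\[2pt]
(5n^2-14n+24)/8 & \text{if $n$ is even}.
\end{cases}
$$

This raises the leading coefficient of the lower bound from $1/2$ to $5/8$. The excess over $(n^2-3)/2$ is $(n-3)(n-5)/8$ for odd $n$ and $(n^2-14n+36)/8$ for even $n$. Hence the conjectured bound $(n^2-3)/2$ fails for every odd $n\ge7$ and every even $n\ge12$.

| $n$ | 5 | 7 | 9 | 11 | 12 | 13 | 21 |
|---|---|---|---|---|---|---|---|
| $\lfloor (n^2-3)/2\rfloor$ | 11 | 23 | 39 | 59 | 70 | 83 | 219 |
| $\operatorname{rt}(\mathcal E_n)$ | 11 | 24 | 42 | 65 | 72 | 93 | 255 |

The first counterexample in the series, $\mathcal E_7$, has five letters. The exhaustive search in [6] covered seven states only up to four letters.

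Gonze, Gusev, Jungers, Gerencsér and Volkov [1] studied automata whose transition monoid consists of all maps $Q\to Q$. They obtained the lower bound $n(n-1)/2$ for that class. Our construction improves this bound as well.

**Corollary 2.** *For every $n\ge3$, the reset threshold in Theorem 1 is attained by an $n$-state Eulerian automaton whose transition monoid is the full transformation monoid.*

The alphabet in Theorem 1 grows with $n$. For two letters we improve Gusev's bound to the value predicted by Martyugin.

**Theorem 3.** *For every odd $n\ge5$ there is a synchronizing binary Eulerian automaton $\mathcal M_n$ with $n$ states and $\operatorname{rt}(\mathcal M_n)=(n^2-5)/2$.*

We borrow from [6] the backward tracing of preimages and the use of two opposite letters that each move one state. Section 4 also uses the two reflections from [6]. Chains of adjacent transpositions appear in the slowly synchronizing automata of Rystsov [4] and in [1]. The new ingredients in Theorem 1 are a chain that transports *pairs* of states and a potential that combines distances with an inversion count. All proofs are self-contained and use no computer calculation.

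## 2. Preliminaries

For $S\subseteq Q$ and a word $w$, put $Sw^{-1}=\{q: q\cdot w\in S\}$. A *move* replaces a set $S$ by $Sc^{-1}$ for a letter $c$. Since $S(uv)^{-1}=(Sv^{-1})u^{-1}$, the reset threshold equals the least number of moves leading from some singleton to $Q$.

We write $(p\ q)$ for a transposition. We write $(p\to q)$ for the map that sends $p$ to $q$ and fixes all other states.

- If a letter acts as an involution, its move replaces $S$ by the image of $S$.
- If a letter acts as $(p\to q)$, its move puts $p$ into $S$ when $q\in S$ and removes $p$ from $S$ when $q\notin S$. It changes nothing else.

The digraph of a synchronizing automaton is weakly connected. A weakly connected digraph in which each vertex has equal in-degree and out-degree is strongly connected. So a synchronizing automaton is Eulerian as soon as every state has in-degree $|\Sigma|$.

## 3. Proof of Theorem 1

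### 3.1. The automaton

Write $n=2m+t$ with $m\ge1$ and $t\in\{1,2\}$. The state set of $\mathcal E_n$ is the disjoint union of the *blocks*
$$B_i=\{x_i,y_i\}\qquad(1\le i\le m)$$
and the set $Z=\{z_1,\dots,z_t\}$. The letters are
$$
\begin{aligned}
\sigma_i&=(x_i\ x_{i+1})(y_i\ y_{i+1}) &&(1\le i<m),\\
\mu&=(y_m\ z_1),\\
\nu&=(z_1\ z_2) &&(\text{only if }t=2),\\
\omega&=(y_1\to x_1),\\
\omega'&=(x_1\to y_1).
\end{aligned}
$$
There are $m+t+1=\lfloor n/2\rfloor+2$ letters. The letters $\omega$ and $\omega'$ together contribute exactly two incoming transitions to each state, and all other letters are permutations. Hence every state has in-degree $|\Sigma|$.

Put
$$F=(m+1)(n-2)+\binom m2+t .$$
Substituting $m=(n-t)/2$ gives the two expressions in Theorem 1. It remains to show that $\mathcal E_n$ is synchronizing with $\operatorname{rt}(\mathcal E_n)=F$.

Given $S\subseteq Q$, call the block $B_i$ *empty*, *half* or *full* if $|S\cap B_i|$ is $0$, $1$ or $2$, respectively.

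The idea of the construction is as follows. The set $S$ can grow only when $B_1$ is half, but new half blocks arise only at $B_m$. Carrying them to $B_1$ costs about $mn\approx n^2/2$ moves in total. To produce the half blocks, full blocks must travel from $B_1$ to $B_m$, overtaking the empty blocks on the way. An exchange of a full block with an empty one moves no half block, so this costs a further $\binom m2\approx n^2/8$ moves.

### 3.2. A reset word of length $F$

Suppose that $B_m$ is half. A *delivery* consists of the moves $\sigma_{m-1},\dots,\sigma_1$, followed by whichever of $\omega,\omega'$ makes $B_1$ full. A delivery takes $m$ moves. It shifts the former contents of $B_1,\dots,B_{m-1}$ to $B_2,\dots,B_m$, leaves $B_1$ full, and does not affect $Z$.

Let $P_j=B_1\cup\dots\cup B_j$. The move $\omega$ takes $\{x_1\}$ to $P_1$. We then alternate the following two steps.

1. From $P_j$, where $1\le j\le m$, the $m-j$ moves $\sigma_j,\dots,\sigma_{m-1}$ carry the last full block to $B_m$. The move $\mu$ and a delivery then give $P_j\cup\{z_1\}$.
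2. From $P_j\cup\{z_1\}$, where $j<m$, the move $\mu$ removes $z_1$ and makes the empty block $B_m$ half. A delivery then gives $P_{j+1}$.

We reach $P_m\cup\{z_1\}$ after
$$1+\sum_{j=1}^m(m-j)+(2m-1)(m+1)$$
moves. If $t=1$, this set is $Q$ and the number of moves is $F$. If $t=2$, we continue with $\nu$, $\mu$ and a delivery. These $m+2$ further moves give $Q$, and the total is again $F$.

Thus $\mathcal E_n$ is synchronizing and Eulerian, and $\operatorname{rt}(\mathcal E_n)\le F$.

### 3.3. The lower bound

For $S\subseteq Q$ define the following numbers:

- $h$ is the sum of the indices of the half blocks;
- $e$ is the number of empty blocks;
- $I$ is the number of pairs $i<j$ with $B_i$ empty and $B_j$ full;
- $r=|S\cap Z|$;
- $d=1$ if $t=2$ and $z_2\notin S$, and $d=0$ otherwise.

Let $T(k)=k(k+1)/2$ for $k\ge0$, and $T(k)=0$ for $k<0$. Then $T(k)-T(k-1)=\max(k,0)$ for every integer $k$. Define the potential
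$$
\Phi(S)=h+(m+1)(2e+t-r)+T(e-r)-I+d .
$$

**Lemma 4.** *For every $S\subseteq Q$ and every letter $c$, we have $\Phi(Sc^{-1})\ge\Phi(S)-1$.*

*Proof.* Put $\Delta=\Phi(Sc^{-1})-\Phi(S)$. In the formulas below, $e$ and $r$ are the values for $S$.

**Case $c=\sigma_i$.** The move exchanges the contents of two adjacent blocks, so $e$, $r$ and $d$ do not change.

- If the two blocks have the same type, then $h$ and $I$ do not change.
- If exactly one of them is half, then $h$ changes by $\pm1$. The relative order of the empty and full blocks is preserved, so $I$ does not change.
- If one is empty and the other is full, then $I$ changes by $\pm1$ and $h$ does not change.

In each case $|\Delta|\le1$.

**Case $c=\nu$.** Only $d$ can change, so $|\Delta|\le1$.

**Case $c=\mu$.** We show that $|\Delta|\le1$. If $S$ contains both or neither of $y_m,z_1$, the move fixes $S$. Otherwise, since $\mu$ is an involution, we may exchange the roles of $S$ and $S\mu^{-1}$ and assume that $y_m\in S$ and $z_1\notin S$. Then $r\le t-1\le1$. The move increases $r$ by one and preserves $d$. There are two subcases.

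- *$B_m$ is full and becomes half.* Then $h$ increases by $m$ and $e$ is unchanged. All empty blocks precede $B_m$, so $I$ decreases by $e$. Hence
$$\Delta=m-(m+1)-\max(e-r,0)+e=\min(e,r)-1\in\{-1,0\}.$$
- *$B_m$ is half and becomes empty.* Then $h$ decreases by $m$ and $e$ increases by one. So $2e+t-r$ increases by one, while $e-r$ is unchanged. No block follows $B_m$, so $I$ is unchanged. Hence $\Delta=-m+(m+1)=1$.

**Case $c\in\{\omega,\omega'\}$.** The move fixes $S$ unless $B_1$ is half. In that case it changes only $B_1$, and there are two subcases.

- *$B_1$ becomes full.* Then $h$ decreases by one and $e$ is unchanged. No block precedes $B_1$, so $I$ is unchanged. Hence $\Delta=-1$.
- *$B_1$ becomes empty.* Then $h$ decreases by one and $e$ increases by one. The term $T(e-r)$ does not decrease, and $I$ increases by at most $m-1$. Hence $\Delta\ge-1+2(m+1)-(m-1)>0$. ∎

We now evaluate $\Phi$ on $Q$ and on the singletons. For $S=Q$ we have $h=e=I=d=0$ and $r=t$, so $\Phi(Q)=0$.

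For $S=\{q\}$ with $q\in B_i$, we have $h=i$, $e=m-1$, $r=I=0$ and $d=t-1$. Therefore
$$\Phi(\{q\})=i+(m+1)(n-2)+\binom m2+t-1\ge F .$$

For $S=\{q\}$ with $q\in Z$, we have $h=I=0$, $e=m$ and $r=1$. Since $m+1\ge t$,
$$\Phi(\{q\})\ge(m+1)(n-1)+\binom m2\ge F .$$

By Lemma 4, every sequence of moves from a singleton to $Q$ has length at least $F$. Together with Section 3.2, this proves Theorem 1. ∎

### 3.4. Proof of Corollary 2

Add to $\mathcal E_n$ a letter acting as $(x_1\ y_1)$. The automaton remains Eulerian. The new move preserves $S\cap Z$ and the type of every block, so it preserves $\Phi$. The reset threshold is therefore still $F$.

Conjugating $(x_1\ y_1)$ and $\mu$ by products of the $\sigma_i$ gives all the transpositions $(x_i\ y_i)$ and $(y_i\ z_1)$. Together with $\nu$, if it is present, they form a spanning tree on $Q$. So the permutation letters generate the symmetric group. The symmetric group and any map of rank $n-1$, here $\omega$, generate the full transformation monoid. ∎

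## 4. Proof of Theorem 3

Let $n\ge5$ be odd. The automaton $\mathcal M_n$ has state set $Q=\mathbb Z_n$ and letters $a,b$ acting by
$$
q\cdot a=\begin{cases}-1-q& \text{if } q\ne-1,\\ 1&\text{if } q=-1,\end{cases}
\qquad
q\cdot b=\begin{cases}1-q& \text{if } q\ne0,\\ 0&\text{if } q=0.\end{cases}
$$
Thus $a$ is the reflection $q\mapsto-1-q$ followed by $(0\to1)$, and $b$ is the reflection $q\mapsto1-q$ followed by $(1\to0)$. Each is a product of two of the four letters of [6].

State $1$ has two incoming $a$-transitions and no incoming $b$-transition. For state $0$ the reverse holds. Every other state has one of each. So all in-degrees equal $2$.

### 4.1. Moves on arcs

For $x\in\mathbb Z_n$ and $0\le s\le n$, define the *arc* $[x]_s=\{x,x+1,\dots,x+s-1\}$. If $1\le s\le n-1$, the arc determines $x$. Put
$$R_s=[1]_s,\qquad L_s=[1-s]_s,\qquad U_s=[0]_s,\qquad V_s=[-s]_s .$$
Call an arc *critical* if it contains exactly one of the states $0,1$. For $1\le s\le n-1$, the critical arcs of size $s$ are exactly $R_s$ and $L_s$.

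A move first takes the preimage under $(0\to1)$ or $(1\to0)$, and then applies the corresponding reflection. For a non-critical arc the first operation does nothing, so
$$
[x]_s\,a^{-1}=[-x-s]_s,\qquad [x]_s\,b^{-1}=[2-x-s]_s. \tag{1}
$$
For a critical arc the first operation adds or removes an endpoint, and we get
$$
R_sa^{-1}=V_{s+1},\quad R_sb^{-1}=V_{s-1},\quad
L_sb^{-1}=U_{s+1},\quad L_sa^{-1}=U_{s-1}. \tag{2}
$$
Thus moves take arcs to arcs. A move changes the size of an arc if and only if the arc is critical, and then the size changes by one.

**Lemma 5.** *Let $2\le s\le n-1$.*

1. *If $s$ is even, the first critical arc reached from $U_s$ or $V_s$ can only be $R_s$. The least number of moves needed to reach it is $n-s$ from $U_s$, and $n-s-1$ from $V_s$.*
2. *If $s$ is odd, the first critical arc reached from $V_s$ can only be $L_s$. The least number of moves needed to reach it is $s$.*

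*Proof.* For $k\in\mathbb Z$, put $X_k=[1+k]_s$ if $k$ is even, and $X_k=[-s-k]_s$ if $k$ is odd. By (1), the two moves from a non-critical arc $X_k$ lead to $X_{k-1}$ and $X_{k+1}$. Until a critical arc is reached, a sequence of moves is therefore a walk with steps $\pm1$ on the index $k$, and every such walk can be realized.

Since $n$ is odd, the parity of $k$ and its residue modulo $n$ determine its residue modulo $2n$. Solving $X_k=R_s$ and $X_k=L_s$ gives the following residues of $k$ modulo $2n$.

| | $X_k=R_s$ | $X_k=L_s$ |
|---|---|---|
| $s$ even | $0,\ -s-1$ | $-s,\ -1$ |
| $s$ odd | $0,\ -n-s-1$ | $-n-s,\ -1$ |

Let $s$ be even. Then $0$ and $2n-s-1$ are consecutive critical indices, and both give $R_s$. We have $U_s=X_{n-s}$ and $V_s=X_{n-s-1}$. These two indices lie in the interval $[0,2n-s-1]$. Their distances from its left end are $n-s$ and $n-s-1$, and their distances from its right end are $n-1$ and $n$. This proves the first claim.

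Let $s$ be odd. Then $-n-s$ and $-1$ are consecutive critical indices, and both give $L_s$. We have $V_s=X_{-s-1}$. This index lies between them, at distances $n-1$ and $s$. This proves the second claim. ∎

### 4.2. The reset threshold

Consider any sequence of moves from a singleton to $Q$. Discard everything before the last singleton and after the first occurrence of $Q$. All intermediate sets are then arcs with sizes in $\{2,\dots,n-1\}$.

Divide these arcs into maximal *runs* of consecutive arcs of equal size. Each size from $2$ to $n-1$ has at least one run, and each run ends at its first critical arc.

By (2), the first run starts at $U_2$ or $V_2$. Lemma 5 and (2) then give, by induction on the runs:

- a run of even size $s$ ends at $R_s$ and, unless it is the first run, starts at $U_s$;
- a run of odd size $s$ starts at $V_s$ and ends at $L_s$.

Charge to each run the moves inside it and the move that leaves it. Also charge the initial move to the first run, which compensates for its possible start at $V_2$. By Lemma 5, a run of even size $s$ is charged at least $n-s+1$ moves, and a run of odd size $s$ is charged at least $s+1$ moves. The total number of moves is therefore at least
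$$
\sum_{\substack{2\le s\le n-1\\ s\text{ even}}}(n-s+1)
+\sum_{\substack{3\le s\le n-2\\ s\text{ odd}}}(s+1)
=\frac{n^2-1}{4}+\left(\frac{n^2-1}{4}-2\right)=\frac{n^2-5}{2}.
$$

Equality holds for the sequence
$$
\{1\}=R_1\to V_2\rightsquigarrow R_2\to V_3\rightsquigarrow L_3\to U_4\rightsquigarrow\cdots\rightsquigarrow R_{n-1}\to Q,
$$
where each $\to$ is a size-increasing move from (2) and each $\rightsquigarrow$ is a shortest path from Lemma 5. Hence $\mathcal M_n$ is synchronizing and Eulerian, and $\operatorname{rt}(\mathcal M_n)=(n^2-5)/2$. ∎

**Remark.** According to the computations in [6], for $n=5,7,9,11$ Martyugin's automaton is the only binary Eulerian automaton with this reset threshold. So $\mathcal M_n$ coincides with his automaton for these $n$, up to renaming states and letters, and presumably for all odd $n$. What is new in Theorem 3 is the proof for all odd $n\ge5$.

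## 5. Open questions

Let $E(n)$ be the largest reset threshold of a synchronizing Eulerian automaton with $n$ states. Theorem 1 and Kari's bound give
$$\frac58\le\liminf_{n\to\infty}\frac{E(n)}{n^2}\le\limsup_{n\to\infty}\frac{E(n)}{n^2}\le1 .$$
The true leading coefficient remains unknown. We also do not know whether a coefficient above $1/2$ is possible over a fixed alphabet. In particular, the binary part of the Szykuła–Vorel conjecture remains open. By Theorem 3, if it is true, then it is sharp for every odd $n\ge5$.
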